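\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\bQ}{\overline{\mathcal Q}}
\newcommand{\Xr}{\mathsf X_{\mathrm{reg}}}
\newcommand{\Mr}{M_{\mathrm{reg}}}
\newcommand{\hM}{\widehat M}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
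\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sys}{sys}

\title[Local elliptic quotients in every Calabi--Yau dimension]{The stability manifold of local elliptic quotients in every Calabi--Yau dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sD_N$ be the $N$-Calabi--Yau completion of an orbifold quotient of an elliptic curve. For $N=2$, Rota showed that a component of the normalized stability manifold covers the regular orbit space of an elliptic Weyl group. We extend this theorem to every $N$. For $N\geq3$ the distinguished component is a Galois covering of the discriminant complement in Saito's extended orbit space, and its central charges are twisted periods. Modulo $\C$, the component does not depend on $N$. The proof deforms $N$ as a real parameter.
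\end{abstract}
\maketitle

\section{Introduction}

Stability conditions on a triangulated category form a complex manifold, with the central charge as a local coordinate \cite{Bri07}. For the $N$-Calabi--Yau categories attached to a root system, mirror symmetry predicts that this manifold covers the complement of a discriminant. The base should be the same for all $N$, and the central charges should be twisted periods of exponent $(N-2)/2$; see \cite[\S1.2]{IQ1}.

When $N=2$, the classes of stable objects are roots, and the central charge is itself a covering map. This underlies the theorems of Bridgeland on Kleinian singularities \cite{Bri09} and of Rota on elliptic quotients \cite{Rot}. The argument is not available for $N\geq3$. In that range the prediction has been proved for categories with a surface model: types $A_2$ \cite{BQS}, $A_n$ \cite{Ike17} and affine $A_n$ \cite{Wan}, and marked surfaces \cite{BS,IQ2}.

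Here we prove it for all $N$ and for the four elliptic root systems $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ of \cite{Rot}. No surface model is used.

\subsection*{Summary of the results}

Let $X$ be the orbifold quotient of an elliptic curve by a group of $k\in\{2,3,4,6\}$ automorphisms fixing the origin, and let $\omega$ be its canonical bundle. For $N\geq2$, let $\sD_N$ be the triangulated category generated by $D^b(X)$ in the derived category of dg modules over the tensor algebra
\[ \bigoplus_{j\geq0}\omega^{-j}[j(N-2)]. \]
It is $N$-Calabi--Yau \cite{Kel}, and $\sD_2$ consists of the complexes on $\Tot(\omega)$ supported on the zero section. Slope stability on $X$ determines a component $\Stab^\dagger(\sD_N)$ of the stability manifold.

Let $\Pi$ be the full exceptional collection formed by $\mathcal O$, $\mathcal O(1)$ and the simple torsion sheaves without sections. Its members are spherical in $\sD_N$. We will see that their twists preserve $\Stab^\dagger(\sD_N)$, and we write $\Br(\sD_N)$ for the group of automorphisms of $\Stab^\dagger(\sD_N)$ which they generate.

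The main theorem of \cite{Rot} says that the normalized component $\Stab_n^\dagger(\sD_2)\simeq\Stab^\dagger(\sD_2)/\C$ covers $\Xr/W$ with deck group $\Br(\sD_2)$. Here $W$ is the elliptic Weyl group and $\Xr$ is the complement of its reflection hyperplanes. Some points of $\Xr$ have finite stabilizers, so this is a covering of orbifolds. The base is the quotient by $\C^*$ of a manifold $\Mr$, the complement of the discriminant in the extended orbit space $M\simeq\HH\times\C^{l+1}$ of Looijenga and Saito, where $l=4,6,7,8$.

\begin{thm}[$=$ \ref{thm_main}]\label{thm_intro}
For every $N\geq3$ there is a holomorphic Galois covering
\[ \Stab^\dagger(\sD_N)\longrightarrow\Mr \]
with deck group $\Br(\sD_N)$. The central charge is the twisted period map \eqref{eq_period} of exponent $\kappa=(N-2)/2$.
\end{thm}

The proof also identifies the coverings obtained for different $N$.

\begin{corollary}[$=$ \ref{cor_main}]\label{cor_intro}
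For every $N\geq3$ there is a biholomorphism
\[ \Stab^\dagger(\sD_N)/\C\simeq\Stab_n^\dagger(\sD_2) \]
which commutes with the spherical twists. The group $\Br(\sD_N)$ is independent of $N\geq3$. It is a central extension of $\Br(\sD_2)$ by the infinite cyclic group generated by $[k(N-2)]$.
\end{corollary}

We work with the $q$-stability conditions of Ikeda and Qiu \cite{IQ1}, for which the Calabi--Yau dimension $2+2\kappa$ need not be an integer, and prove the theorem for every real $\kappa>0$ (Theorem \ref{thm_real}). We start from Rota's theorem at $\kappa=0$. A locality argument shows that $\kappa$ can always be increased slightly. The maximum principle, applied on a family of lines in $M$, then compares masses at $\kappa$ with masses at $0$, and this keeps the size of the steps bounded below. The same comparison leads to surjectivity.

\subsection*{Remarks and further problems}

\begin{remark}[Mirror symmetry]
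For $k=3,4,6$, the manifold $M$ is the unfolding space of the mirror simple elliptic singularity \cite{Loo80,Sai}. For $N=2$ the periods are invariant under $\C^*$, so they see only $\Mr/\C^*$. For $N\geq3$, Theorem \ref{thm_intro} recovers $\Mr$ itself. The analogous statement for affine root systems is conjectured in \cite{Ota}. For $k=2$ there is a surface model \cite{CFQZ}, and the case $k=2$, $N=3$ is close to the setting of \cite{BS}.
\end{remark}

\begin{remark}[Methods]
Ikeda and Qiu vary the Calabi--Yau dimension for conditions induced from a single graded piece \cite[Theorem A]{IQ1}. Proposition \ref{prop_deform} does so for conditions that are not induced. Our tameness assumption is a form of the mass--Hom bound of \cite{HLR}. Convexity properties of the mass are used for K3 categories in \cite{FLL}. Twisted periods are due to Saito and Dubrovin \cite{Dub}.
\end{remark}

We do not prove that $\Stab^\dagger(\sD_N)$ is simply connected, or that it is the only component. By Corollary \ref{cor_intro}, its homotopy type is independent of $N\geq2$. Hence the covering in Theorem \ref{thm_intro} is universal if and only if $\Stab_n^\dagger(\sD_2)$ is simply connected, as conjectured in \cite{STW,Rot}.

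\subsection*{Structure of the paper}
Section \ref{sec_stab} proves the maximum principle, and Section \ref{sec_root} describes $M$. Section \ref{sec_cat} introduces a graded category which governs all the $\sD_N$. We deform $\kappa$ in Section \ref{sec_deform}, study the periods in Section \ref{sec_periods}, and prove the main results in Section \ref{sec_main}.

\subsection*{Conventions}
The ground field is $\C$. The letter $C$ denotes a positive constant which may change from line to line, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$. A function $n$ on objects is \emph{subadditive} if $n(E)\leq n(E')+n(E'')$ for every triangle $E'\to E\to E''$.

\section{Stability conditions}\label{sec_stab}

Let $\sigma=(Z,\mathcal P)$ be a locally finite stability condition on a triangulated category. The \emph{mass} of $E$ is $m_\sigma(E)=\sum|Z(A)|$, the sum running over the stable factors $A$ of $E$. It is subadditive \cite[Prop.~3.3]{Ike21}. Let $d(\sigma,\sigma')$ be the maximum of the distance between the slicings and $\sup_E|\log(m_\sigma(E)/m_{\sigma'}(E))|$.

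Two conditions with the same central charge, whose slicings are at distance less than $1$, are equal \cite[Lemma 6.4]{Bri07}. We use the deformation theorem \cite[Theorem 7.1]{Bri07} in the following form. Suppose that the masses of nonzero objects are bounded away from zero, and that $|Z'(A)-Z(A)|\leq\epsilon|Z(A)|$ for all stable $A$, where $\epsilon$ is below an absolute constant. Then $Z'$ is the central charge of a condition $\sigma'$ with $d(\sigma,\sigma')=O(\epsilon)$.

\subsection{Tame stability conditions}
Fix a subadditive \emph{size} function $\nu$, with $\nu(E)\geq1$ for $E\neq0$, and put $\|Z\|=\sup|Z(E)|/\nu(E)$. We call $\sigma$ \emph{$C$-tame} if $C^{-1}\nu\leq m_\sigma\leq C\nu$. By subadditivity, the lower bound need only be checked on stable objects. We assume:
\begin{itemize}
\item[(F)] For fixed $E$ and $C$, the stable factors of $E$ for all $C$-tame conditions have only finitely many classes in the Grothendieck group.
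\end{itemize}

\begin{lemma}\label{lem_basic}
Let $\sigma$ be $C$-tame.
\begin{enumerate}[(i)]
\item A ball about $Z$, of radius depending only on $C$, lifts to a continuous family of $2C$-tame conditions $\sigma'$ with $d(\sigma,\sigma')=O(\|Z'-Z\|)$.
\item A $\sigma$-stable object remains stable near $\sigma$.
\item Along a $C^1$ path, $\dot m(E)=\sum\re\big(e^{-i\pi\phi(A)}\dot Z(A)\big)$, summed over the stable factors of $E$. A bound on the speed of the phases of all stable objects bounds the speed of $\phi^\pm(E)$. If all these phases have positive derivative, then $\phi^-(E)$ increases strictly.
\item In a holomorphic one-parameter family, $\log m(E)$ is subharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the deformation theorem. If a stable $A$ were destabilized arbitrarily near $\sigma$, then by (F) this would be done by subobjects of one fixed class. Its central charge would lie on the ray of $Z(A)$, contradicting stability, as in \cite[\S9]{Bri08}. This proves (ii).

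Let $F_i$ be the Harder--Narasimhan (HN) factors of $E$. For $\sigma'$ near $\sigma$, the new HN filtration refines the old one. Hence
\[ \sum_i|Z'(F_i)|\leq m_{\sigma'}(E)\leq\sum_A|Z'(A)|, \]
with equality at $\sigma$. This gives (iv) and the derivative of the mass. The claims about $\phi^\pm$ hold because the $\sigma'$-phases of $E$ lie between those of the objects $A$.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem_max}
Let $\sigma_\lambda$ be a holomorphic family of tame conditions on an open subset of $\C$. Let $n_\lambda$ be either the mass of a second such family, or a nonzero subadditive function independent of $\lambda$ with $0\leq n\leq C\nu$. Then $\log\sup_{E\neq0}n_\lambda(E)/m_\lambda(E)$ is continuous and subharmonic.
\end{lemma}

\begin{proof}
Work near a point $\lambda_0$. For $0<\epsilon<1$ put
\[ \psi_E=\log n_\lambda(E)-(1+\epsilon)\log m_\lambda(E),\qquad\psi=\sup_E\psi_E, \]
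omitting objects with $n(E)=0$. These functions have a common Lipschitz constant. Objects with $\psi_E\geq\psi-1$ have bounded mass. If such an object is not stable, subadditivity gives a stable factor $A$ with $n(A)/m(A)\geq n(E)/m(E)$ and $m(A)\leq m(E)-C^{-1}$. Hence $\psi_E\leq\psi-\eta$, for a fixed $\eta\in(0,1)$.

It follows that the objects with $\psi_E(\lambda_0)>\psi(\lambda_0)-\eta/2$ are all stable on one neighborhood of $\lambda_0$, and that they compute $\psi$ there. For these objects $m_\lambda(E)=|Z_\lambda(E)|$, so $\psi_E$ is subharmonic. Therefore $\psi$ is subharmonic. As $\epsilon\to0$, it converges locally uniformly to the function in the statement.
\end{proof}

We will apply this on punctured discs, using that a subharmonic function extends over any puncture near which it is bounded above.

\section{Elliptic root systems and their orbit spaces}\label{sec_root}

\subsection{The root lattice}
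We recall some facts from \cite{GL,LM93,Rot}. The group $K=K(X)$ has rank $\mu=l+2$; fix a norm on $K_\R$. Let $\chi$ be the Euler form of $X$, and let $c$ be the isometry of order $k$ induced by $-\otimes\omega$. Serre duality reads $\chi(\beta,\alpha)=-\chi(\alpha,c\beta)$. The form $I(\alpha,\beta)=\chi(\alpha,\beta)+\chi(\beta,\alpha)$ is positive semidefinite. Its radical $\rad=\ker(1-c)$ has basis
\[ a=-[\mathcal O_x],\qquad b=\sum_{j=0}^{k-1}[\omega^j], \]
where $x$ is a general point. With $K'=(1-c)K_\Q$, the decomposition $K_\Q=\rad_\Q\oplus K'$ is orthogonal for $\chi$. On $\rad$, the form $\chi$ is skew and nondegenerate.

The roots are $R=\{\alpha\mid\chi(\alpha,\alpha)=1\}$. Their reflections $s_\alpha$ generate $W$, which is transitive on $R$ and contains the Coxeter element $c$. Put
\[ \mathbb E=\{Z\in\Hom(K,\C)\mid Z(a)=1,\ \tau:=Z(b)\in\HH\}, \]
and let $\Xr$ be the complement of the hyperplanes $H_\alpha=\{Z(\alpha)=0\}$, $\alpha\in R$. The points fixed by $c$ are $Z_\tau=-\deg+\frac\tau k\rk$, where $\deg\mathcal O_x=1$. They lie in $\Xr$ and define slope stability $\sigma_\tau$ on $D^b(X)$.

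The group $\Gamma=\Aut D^b(X)$ permutes the $\sigma_\tau$ modulo $\C$, and acts on $\rad$ through a surjection onto $\mathrm{SL}_2(\Z)$ \cite{LM00}. It normalizes $W$, and it acts on $\mathbb E$ once central charges are rescaled to have $Z(a)=1$.

\subsection{The extended orbit space}
Let $n_0,\dots,n_l$ be the coefficients of the null root of $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. The largest is $k$, it occurs once, and $2\sum n_i=k\mu$. Let $\C^*$ act on the second factor of $M=\HH\times\C^{l+1}$ with these weights.

\begin{thm}[\cite{Loo76,Loo80,Sai}]\label{thm_loo}
There are a $W$-equivariant principal $\C^*$-bundle $\mathbb L\to\mathbb E$ and a $\C^*$-equivariant isomorphism $\mathbb L/W\simeq M\setminus(\HH\times0)$ over $\HH$. The root hyperplanes correspond to the zeros of a holomorphic function $\Delta$ of weight $k\mu$, reduced on each fiber over $\HH$. Near a general point of $H_\alpha$, it is a unit times $Z(\alpha)^2$. The group $W$ acts freely over $\Mr=\{\Delta\neq0\}$.
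\end{thm}

Write points of $M$ as $(\tau,t,\lambda)$, where $\lambda$ is the coordinate of weight $k$. The stabilizer in $W$ of a point of $\Xr$ is isomorphic to the stabilizer in $\C^*$ of a corresponding point of $\Mr$. So $Z_\tau$ corresponds to the axis $t=0$, and its stabilizer is generated by $c$. In particular $\Delta(\tau,0,1)\neq0$, and we may assume that
\[ \Delta=\prod_{i=1}^\mu(\lambda-u_i). \]

A \emph{line} is a subset $L=\{(\tau,t)\}\times\C$. It is \emph{generic} if the $u_i$ are distinct. An element of $\Gamma$ induces isomorphisms between the fibers of $\mathbb E/W\to\HH$, which are well-formed weighted projective spaces. These lift to graded isomorphisms of their Cox rings. Since the weight $k$ occurs once, the lifts take lines to lines by affine maps.

For $|\lambda|>\max|u_i|$, put $y=\lambda^{-1/k}$. Then $(\tau,t,\lambda)$ is in the $\C^*$-orbit of $(\tau,y\cdot t,1)$. Fix a holomorphic lift of $(\tau,0,1)$ to $\mathbb L$ lying over $Z_\tau$. We obtain a holomorphic function $Z_0$ of $y$ with values in $\Xr$, equal to $Z_\tau$ at $y=0$. It continues to a multivalued function $Z_0(\lambda)$ on $L\cap\Mr$.

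\begin{lemma}\label{lem_schottky}
Suppose that $|u_i|\leq1$ for all $i$, possibly after translating the coordinate $\lambda$ on $L$. Then
\[ \|Z_0-Z_\tau\|+\|\lambda\,\partial_\lambda Z_0\|\leq C|\lambda|^{-1/k}\qquad(|\lambda|\geq2), \]
with $C$ independent of $L$ and $\tau$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class of an exceptional simple torsion sheaf. Since $\alpha+\Z a\subset R$, the function $Z_0(\alpha)$ omits $\Z$ on the disc $|y|<1$. Its value at $0$ does not depend on $L$ or $\tau$. By Schottky's theorem it is uniformly bounded on smaller discs. Now use Cauchy's estimates and the fact that these classes span $K_\R/\rad_\R$.
\end{proof}

\section{Calabi--Yau categories associated to elliptic quotients}\label{sec_cat}

\subsection{The graded category}
Let $\pi\colon\Tot(\omega)\to X$ be the projection. Let $\sG$ be the bounded derived category of $\C^*$-equivariant coherent sheaves on $\Tot(\omega)$ supported on $X$. These are graded modules over $\bigoplus_{j\geq0}\omega^{-j}$. Write $\tw1$ for the functor raising weights by one, and place $D^b(X)$ in weight $0$. The Koszul resolution gives, for $F,F'\in D^b(X)$,
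\begin{equation}\label{eq_hom}
\Hom^i(F,F'\tw j)=\begin{cases}\Hom_X^i(F,F')&j=0,\\ \Hom_X^{i-1}(F,F'\otimes\omega)=\Hom_X^{2-i}(F',F)^*&j=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The Serre functor is $\tw1[2]$. Since Calabi--Yau completion is Morita invariant, $\Gamma$ acts on $\sG$; see \cite{Kel} and \cite[\S2]{IQ1}.

An object $E$ has weight components $E_j\in D^b(X)$ and functorial triangles $E_{>j}\to E\to E_{\leq j}$. For an interval $J\subset\Z$, let $E_J$ be the corresponding subquotient. For any subset $J$, let $E_J$ be the direct sum of these over the maximal intervals in $J$.

We have $K(\sG)=K[q^{\pm1}]$, where $q$ acts as $\tw1$. Extend $\chi$ so that it is linear in the second variable and antilinear in the first, with $\bar q=q^{-1}$. By \eqref{eq_hom}, the graded twist $T_F$ along a spherical object $F$ acts by
\begin{equation}\label{eq_twist}
T_F(v)=v-I_q([F],v)[F],\qquad I_q(u,v)=\chi\big(u,(1-q^{-1}c)v\big).
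\end{equation}
It sends $F$ to $F\tw{-1}[-1]$ and has determinant $-q^{-1}$.

Let $P$ be the canonical tilting bundle of \cite{GL}. Our size function is
\[ \nu=\sum_j\nu_j,\qquad\nu_j(E)=\dim\Hom_X^\bullet(P,E_j). \]
Every $E$ is an iterated extension of $\nu(E)$ shifts of simple $\operatorname{End}(P)$-modules. Here and below, a \emph{shift} means a functor $\tw j[i]$.

\begin{lemma}\label{lem_weights}
If $\sigma$ is $C$-tame, the weights of the stable factors of $E$ lie within $C^2\nu(E)+1$ of the weights of $E$. In particular \emph{(F)} holds.
\end{lemma}

\begin{proof}
The factors have total size at most $C^2\nu(E)$. A weight further away would lie between two weights $j_1<j_2$ occupied by no factor, with no weight of $E$ in between. By \eqref{eq_hom}, each stable factor lies entirely inside or entirely outside $(j_1,j_2)$. Truncating to this interval would give a nontrivial HN filtration of the zero object.
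\end{proof}

\subsection{Stability conditions of type $\kappa$}
For $\kappa\geq0$, a stability condition on $\sG$ has \emph{type $\kappa$} if
\[ \mathcal P(\phi)\tw1=\mathcal P(\phi+2\kappa),\qquad Z(E\tw1)=e^{2\pi i\kappa}Z(E). \]
By Lemma \ref{lem_basic}, the tame ones form a complex manifold with local coordinate $Z|_K$.

Let $(\vartheta_j)$ be a nondecreasing real sequence. For each $\sigma_\tau$-semistable $F\in D^b(X)$, give $F\tw j$ the phase $\phi(F)+2\vartheta_j$ and the mass $|Z_\tau(F)|$. The extension closures of these objects define a stability condition on $\sG$, as in \cite{IQ1}. Indeed, Hom-vanishing follows from \eqref{eq_hom}. To get HN filtrations, filter by weight and then by the HN filtration in each weight. By \eqref{eq_hom}, adjacent factors in the wrong order have no extensions and can be exchanged.

The mass of $E$ is $\sum_jm_{\sigma_\tau}(E_j)$, whatever $\vartheta$ is. The condition is tame. For a stable sheaf $F$ we have $\chi(F,F)\leq1$, so $\|[F]\|\leq C|Z_\tau(F)|$. Also $\dim\Hom^\bullet(\mathcal L,F)\leq|\chi(\mathcal L,F)|+1$ for every line bundle $\mathcal L$.

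Let $\sigma_{\kappa,\tau}$ be the condition obtained from $\vartheta_j=\kappa j$. Let $\sQ_\kappa$ be the component containing it in the space of tame conditions of type $\kappa$, and put $\bQ_\kappa=\sQ_\kappa/\C$.

\begin{lemma}\label{lem_rigid}
Let $g$ be an autoequivalence of $\sG$ commuting with $\tw1$.
\begin{enumerate}[(i)]
\item If $g$ fixes $\sigma_{\kappa,\tau}$ modulo $\C$ for one $\kappa$, then it does so for every $\kappa$.
\item Suppose that $g$ fixes a point of $\sQ_0$ and acts trivially on $K=K(\sG)/(q-1)$. Then some $g\tw{-j}$ acts trivially on $K(\sG)$ and on every $\sQ_\kappa$. If $g$ is a product of twists and their inverses, then $k$ divides $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $g$ permutes the stable objects, which are the shifts of stable sheaves. Say that it sends the stable sheaf $F$ into weight $j(F)$. Let $F'$ be an $\omega$-invariant stable sheaf of a different slope. Then $\chi(F,F')=-\chi(F',F)\neq0$, so \eqref{eq_hom} is nonzero exactly for $j=0,1$. This forces $j(F)=j(F')$. Such $F'$ exist in every slope, so $j(F)$ is a constant $j$. Thus $g\tw{-j}$ preserves $D^b(X)$ and fixes $\sigma_\tau$ modulo $\C$, which proves (i).

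In (ii), $g$ fixes all of $\sQ_0$, and the same argument gives the first claim. For the second, specialize $q$ to a primitive $k$-th root of unity. This is an eigenvalue of $c$, and by \eqref{eq_twist} all twists fix the corresponding eigenvectors. So $q^j=1$.
\end{proof}

\subsection{Comparison with $\sD_N$}
The condition $\sigma_\tau$ also extends to $\sD_N$, with the same stable objects. Hom-vanishing is checked as above. For HN filtrations, choose a filtration by semistable objects of $D^b(X)$ of least total mass. An extension between adjacent factors in the wrong order comes from $D^b(X)$, and splits by minimality. By definition, $\Stab^\dagger(\sD_N)$ is the component containing these conditions.

Totalization gives a faithful functor $p\colon\sG\to\sD_N$, compatible with twists, such that $p(E\tw1)=p(E)[N-2]$. The following is a version of the reduction theorem of \cite{IQ1}.

\begin{proposition}\label{prop_reduce}
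For $2\kappa=N-2$, pulling back along $p$ gives an isomorphism $\Stab^\dagger(\sD_N)\simeq\sQ_\kappa$.
\end{proposition}

\begin{proof}
Let $\sigma\in\Stab^\dagger(\sD_N)$. On $\sD_N$ put $\nu(E)=\dim\Hom_X^\bullet(P,E)$. Then $m_\sigma\asymp\nu$, because this holds for $\sigma_\tau$. Rescaling $\omega^{-1}$ by an element of $\C^*$ fixes $\sigma_\tau$ and acts trivially on $K$, so it fixes $\sigma$.

Hence $\sigma$ pulls back to a stability condition on $\Z/n$-graded modules, for every $n$ \cite[\S2]{MMS}. The HN factors of a given object of $\sG$ have total size bounded independently of $n$. For large $n$ they miss a residue class outside the range of its weights, so the filtration comes from $\sG$. Thus $\sigma$ pulls back to $\sG$, and we get a local homeomorphism $\Stab^\dagger(\sD_N)\to\sQ_\kappa$.

Represent $E\in\sD_N$ by a bounded dg module with coherent terms, killed by a power of the augmentation ideal $\mathfrak m$. Let $\omega^{-1}$ act on $E\otimes\C[z]$ by its action on $E$ times $z$. Then $U_nE=E\otimes\C[z]/(z^n)$ is graded, so it is an object of $\sG$, of size $n\nu(E)$. The module $E\otimes\C[z]/(z^n-1)$ is a sum of $n$ rescalings of $E$, so it has mass $n\,m_\sigma(E)$. Both are quotients of the submodule generated in degrees less than $n$. For large $n$, both kernels are isomorphic to $\bigoplus_{i\geq1}\mathfrak m^iE\,z^i$. Therefore
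\begin{equation}\label{eq_unwind}
m_\sigma(pU_nE)=n\,m_\sigma(E)+O(1).
\end{equation}
So if the pullback of $\sigma$ is $C$-tame, then so is $\sigma$. By the deformation theorem, our map is a covering. The fiber over $\sigma_{\kappa,\tau}$ is one point, since the slicing of any point in it contains that of $\sigma_\tau$.
\end{proof}

\subsection{The case $N=2$}
Fix a torsion sheaf $S\in\Pi$. We use the following results of Rota.

\begin{thm}[{\cite[Theorems 1.1 and 1.2, \S\S4.5, 5.4, 6]{Rot}}]\label{thm_rota}\leavevmode
\begin{enumerate}[(i)]
\item The normalized component $\Stab_n^\dagger(\sD_2)\simeq\Stab^\dagger(\sD_2)/\C$ contains $\sigma_\tau$, and the central charge makes it a covering of $\Xr$. The twists along $\Pi$ preserve it, and generate a group which is transitive on each fiber over $\Xr/W$.
\item Near some general point of $H_{[S]}$ there is a branch on which $S$ is stable, and on which a half-turn around $H_{[S]}$ leads from $\sigma$ to $T_S^{\pm1}\sigma$.
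\item For every $\sigma\in\Stab^\dagger(\sD_2)$, each nonzero element of $R\cup\rad$ is the class of a semistable object.
\end{enumerate}
\end{thm}

We identify $\bQ_0$ with $\Stab^\dagger_n(\sD_2)\subset\sQ_0$. Let $B$ be the group generated by the graded twists along $\Pi$, modulo the elements acting trivially on both $K(\sG)$ and $\sQ_0$. By Lemma \ref{lem_rigid}, those elements act trivially on every $\sQ_\kappa$.

\subsection{Objects other than $S$}
The sheaf $S$ is the simple module attached to a line bundle $\mathcal L$ with $P=\mathcal L\oplus P'$. There are exact sequences
\begin{equation}\label{eq_res}
0\to\mathcal L'\to\mathcal L\to S\to0,\qquad0\to\mathcal L\to\mathcal L''\to S\otimes\omega^{-1}\to0,
\end{equation}
where $\mathcal L',\mathcal L''$ are summands of $P'$. Define $\nu'$ like $\nu$, with $P'$ in place of $P$. It counts the simple factors other than $S$. It is subadditive and invariant under $T_S$.

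\begin{lemma}\label{lem_heavy}
Let $A$ be stable for $\sigma\in\sQ_\kappa$, and not a shift of $S$. Let $D$ be the distance between the slicings of $\sigma$ and $\sigma_{\kappa,\tau}$. Then $\nu(A)\leq C(1+D)\nu'(A)$, where $C$ depends only on $X$.
\end{lemma}

\begin{proof}
By \eqref{eq_hom}, the objects $S\tw j[j]$ generate the derived category of a doubly infinite, linearly oriented quiver of type $A$. Up to shifts, its indecomposables are the interval modules $N_n$ of length $n$. For $n\geq2$ there is a nonzero map $N_n\tw1[1]\to N_n$, so $N_n$ is not semistable. Hence $A$ is not a shift of any $N_n$.

Let $h_n(E)$ be the sum of $\dim\Hom(N_n,E')$ over all shifts $E'$ of $E$. Up to shifts, the Auslander--Reiten triangles are $N_n\to N_{n-1}\oplus N_{n+1}\to N_n$. Their connecting maps are Serre dual to the identity, so they vanish when composed with any map to a shift of $A$. Thus $h_{n-1}(A)+h_{n+1}(A)=2h_n(A)$, and $h_n(A)=nh_1(A)$. On the other hand $h_n(S)=2$, so $h_n(A)\leq2\nu(A)+Cn\nu'(A)$. Letting $n\to\infty$ gives $h_1(A)\leq C\nu'(A)$.

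Put $v_{i,j}=\dim\Hom^i_X(\mathcal L,A_j)$. The Koszul resolution of $S$ and \eqref{eq_res} give
\[ \sum_{i,j}|v_{i,j}-v_{i-1,j+1}|\leq h_1(A)+2\nu'(A). \]
The $\sigma_{\kappa,\tau}$-phases of $A$ lie in an interval of length $2D$. So $v_{i,j}=0$ unless $2\kappa j-i$ lies in a certain interval of length $2D+2$. The step $(i,j)\mapsto(i-1,j+1)$ increases this number by at least $1$. Hence $\nu(A)-\nu'(A)=\sum v_{i,j}\leq(2D+3)(h_1(A)+2\nu'(A))$.
\end{proof}

\section{Deforming the Calabi--Yau dimension}\label{sec_deform}

Replacing $\kappa$ by $\kappa+\delta$ moves the phase of $E\tw j$ by about $2\delta j$. This is unbounded, so the deformation theorem does not apply. We show instead that mass is local with respect to weight.

\subsection{Locality of the mass}
A generator of $H^0(X,\omega^{-k})$ gives a natural map $\eta\colon E\tw k\to E$. Call $E$ \emph{thin} if all the induced maps $E_j\to E_{j+k}$ vanish in $D^b(X)$. Weight truncations of thin objects are thin.

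\begin{lemma}\label{lem_cut}
Let $\sigma$ be $C$-tame and $E$ thin. Partition $\Z$ into intervals $J$, and let $\partial$ be the set of their right endpoints. Then
\[ \sum_Jm(E_J)\leq m(E)+C'\sum_{j\in\partial}\nu_j(E), \]
where $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
It suffices to treat one cut, at $j$. Since $E$ is thin, the adjunction map $\pi^*E_j\tw j\to E$ factors through the cone $F$ of $\eta$ on $\pi^*E_j\tw j$. The object $G=F_{>j}$ has size $O(\nu_j(E))$.

By \eqref{eq_hom}, a map from $E_{\leq j}$ to an object of weights greater than $j$ is the same as a map from $E_j\tw j=F_{\leq j}$. Hence the connecting map $E_{\leq j}\to E_{>j}[1]$ factors through $G[1]$. This gives triangles
\[ G\to E'\to E_{\leq j},\qquad G\to E'\oplus E_{>j}\to E. \]
By subadditivity, $m(E_{\leq j})+m(E_{>j})\leq m(E)+2m(G)$.
\end{proof}

An \emph{$\epsilon$-profile} is a positive sequence $w$ with $w_{j\pm1}\leq e^\epsilon w_j$. Put $\nu_w=\sum w_j\nu_j$ and $Z_w(E)=\sum w_jZ(E_j\tw j)$.

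\begin{lemma}\label{lem_local}
Let $\sigma$ be $C$-tame, with all stable objects thin. If $\epsilon$ is small in terms of $C$, then for every $\epsilon$-profile $w$:
\begin{enumerate}[(i)]
\item $\re\big(e^{-i\pi\phi}Z_w(A)\big)\geq\nu_w(A)/2C$ for every stable $A$ of phase $\phi$;
\item $\sum_A\nu_w(A)\leq2C^2\nu_w(E)$, where $A$ runs over the stable factors of any $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$ let $J=\{j\mid w_j>s\}$. Let $e_s(A)$ be the error term in Lemma \ref{lem_cut} for the partition defined by $J$ and its complement $J^c$. Then
\[ \int_0^\infty e_s(A)\,ds=C'\sum_j|w_{j+1}-w_j|\,\nu_j(A)\leq2C'\epsilon\,\nu_w(A). \]
For stable $A$ we have $m(A)\leq\re(e^{-i\pi\phi}Z(A_J))+m(A_{J^c})$. So Lemma \ref{lem_cut} gives
\[ m(A_J)\leq\re\big(e^{-i\pi\phi}Z(A_J)\big)+e_s(A). \]
Likewise $\sum_Am(A)=m(E)\leq m(E_J)+\sum_Am(A_{J^c})$ gives
\[ \sum_Am(A_J)\leq m(E_J)+\sum_Ae_s(A). \]
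Integrate both inequalities over $s$ and use tameness.
\end{proof}

\subsection{Increasing $\kappa$}

\begin{proposition}\label{prop_deform}
Let $\sigma$ be $C$-tame of type $\kappa\geq0$, and let $\delta>0$ be small in terms of $C$. Then there is a condition $\sigma^\delta$ of type $\kappa+\delta$, with the same central charge on $K$, such that $\log(m_{\sigma^\delta}/m_\sigma)=O(\sqrt\delta)$. Moreover:
\begin{enumerate}[(i)]
\item $\sigma^\delta$ depends continuously on $\sigma$, and $(z\cdot\sigma_{\kappa,\tau})^\delta=z\cdot\sigma_{\kappa+\delta,\tau}$ for $z\in\C$;
\item if $g$ is a fixed product of twists and $g\sigma$ is $C$-tame, then $d(g(\sigma^\delta),(g\sigma)^\delta)=O(\delta)$ as $\delta\to0$.
\end{enumerate}
The implied constants depend only on $C$, and in (ii) on $g$.
\end{proposition}

\begin{proof}
Choose $\epsilon$ so that Lemma \ref{lem_local} applies to $2C$-tame and $4C$-tame conditions. Let $\Theta_r$ be the set of real sequences $\theta$ with $\sup|\theta_j|\leq r$ whose increments $d_j=\theta_{j+1}-\theta_j$ satisfy
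\[ 0\leq d_j\leq\delta,\qquad d_{j\pm1}\leq e^\epsilon d_j. \]
It is convex and invariant under translation of the index. Put $Z^\theta(E)=\sum_je^{2\pi i\theta_j}Z(E_j\tw j)$. We claim that for every $r$ this family lifts continuously over $\Theta_r$ to $2C$-tame conditions $\sigma^\theta$, starting at $\sigma$, whose stable objects are thin.

For $r=0$, let $A$ be stable. Then $A\tw k$ is stable of phase at least $\phi(A)$, and is not isomorphic to $A$. So $\eta=0$ on $A$. Now assume the claim for $r$. By Lemma \ref{lem_basic}, the lift extends to $4C$-tame conditions over $\Theta_{r+r_0}$, where $r_0>0$ is small in terms of $C$ alone. We check thinness and then improve the constant.

\emph{Thinness.} Let $\theta\in\Theta_{r+r_0}$ and let $A$ be $\sigma^\theta$-stable of phase $\phi$. At a point of $\Theta_r$ within $r_0$ of $\theta$, the stable factors $A'$ of $A$ have phases $\phi+O(r_0)$. Sum Lemma \ref{lem_local}(i) over them. The errors are $O(r_0)\nu_w(A')$, so
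\begin{equation}\label{eq_positive}
\re\big(Z^\theta_w(A)/Z^\theta(A)\big)>0\quad\text{for every $\epsilon$-profile }w.
\end{equation}
Put $\theta'_j=\theta_{j-k}$. By uniqueness of lifts, $A\tw k$ is $\sigma^{\theta'}$-stable of phase $\phi+2k\kappa$. If $\theta'=\theta$, we conclude as for $r=0$. Otherwise $w=\theta-\theta'$ is an $\epsilon$-profile. By \eqref{eq_positive}, the phases of all stable objects increase along the segment from $\theta'$ to $\theta$. Hence $\phi^-(A\tw k)>\phi$ for $\sigma^\theta$, and again $\eta=0$ on $A$.

\emph{The constant.} Suppose that the weights of $E$ lie in an interval $J\ni j_0$ of $n$ integers. Differentiate its mass along $s\mapsto s\theta$, $0\leq s\leq1$. Adding a constant to $\theta$ does not change masses, so Lemma \ref{lem_basic}(iii) bounds the derivative by a multiple of
\[ \delta\sum_A\sum_j|j-j_0|\,\nu_j(A). \]
By Lemma \ref{lem_local}(ii) with $w_j=e^{\epsilon\operatorname{dist}(j,J)}$, this is $O(\delta n)\nu(E)$. Thus $|m_{\sigma^\theta}(E)-m_\sigma(E)|=O(\delta n)\nu(E)$.

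Now let $A$ be $\sigma^\theta$-stable. Among the $n$ partitions of $\Z$ into intervals of $n$ integers, one has $\sum_{j\in\partial}\nu_j(A)\leq\nu(A)/n$. By Lemma \ref{lem_cut},
\[ m_\sigma(A)\leq\sum_Jm_\sigma(A_J)\leq m_{\sigma^\theta}(A)+O(\delta n+1/n)\,\nu(A). \]
The same holds with $\sigma$ and $\sigma^\theta$ exchanged. Taking $n\asymp\delta^{-1/2}$ and using subadditivity, we get $\log(m_{\sigma^\theta}/m_\sigma)=O(\sqrt\delta)$ on all objects. So $\sigma^\theta$ is $2C$-tame, and the claim follows by induction.

\emph{The limit.} Choose $\theta^{(n)}\in\bigcup_r\Theta_r$ with $\theta^{(n)}_j=\delta j$ for $|j|\leq n$. Suppose that two sequences agree on a large enough neighborhood of the weights of $E$. By Lemmas \ref{lem_weights} and \ref{lem_basic}(ii), the HN filtration of $E$ and its phases are constant along the segment joining them. So the HN filtrations for $\sigma^{\theta^{(n)}}$ stabilize, and define a stability condition $\sigma^\delta$. Comparing $\theta^{(n)}_j$ with $\theta^{(n)}_{j-1}+\delta$ shows that it has type $\kappa+\delta$.

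The constants above are independent of $\theta$. So Lemma \ref{lem_basic}(i), applied along $s\mapsto s\theta$, shows that $\sigma\mapsto\sigma^\theta$ is locally Lipschitz, uniformly in $\theta$. Since $g$ moves weights by a bounded amount, $\|g(Z^{s\theta})-(gZ)^{s\theta}\|=O(\delta)$, and the same argument gives $d(g(\sigma^\theta),(g\sigma)^\theta)=O(\delta)$. Both estimates pass to the limit. Finally, for $\sigma=\sigma_{\kappa,\tau}$ the lift $\sigma^\theta$ is the condition built from $\vartheta_j=\kappa j+\theta_j$, and likewise for its translates by $\C$.
\end{proof}

\section{Twisted periods}\label{sec_periods}

\subsection{Monodromy along a line}
Let $L$ be a generic line. Lift $Z_0(\lambda)$ to a multivalued family $\sigma_0(\lambda)\in\bQ_0$, whose initial branch tends to $\sigma_{0,\tau}$ as $\lambda\to+\infty$. Choose disjoint paths $p_i$ from the $u_i$ to a large positive base point. Let $\ell_i$ be the corresponding counterclockwise loops, numbered so that $\ell_1\cdots\ell_\mu$ is a large circle.

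These loops generate $\pi_1(\Mr)$. Indeed, the generic lines form a fiber bundle, and its section at large positive $\lambda$ extends over the contractible space of all lines.

The stable objects of a condition in $\sQ_0$ have classes in $R\cup\rad$, by the usual Euler characteristic argument. Those of a given class in $R$ are shifts of each other. In particular, in Theorem \ref{thm_rota}(ii) the object $S$ stays stable as we move close to the general points of $H_{[S]}$, because every other stable object has larger mass. These points form a connected set, and $W$ is transitive on $R$. So by Theorem \ref{thm_rota}, near $u_i$ there is a stable object $S_i\in B\cdot S$ whose mass tends to zero, and the monodromy along $\ell_i$ is $T_{S_i}$. The sign of the exponent is fixed by the fact that the phase of $S_i$ increases by $1$.

The product $T=T_{S_1}\cdots T_{S_\mu}$ fixes $\sigma_{0,\tau}$. On $K$ it generates the stabilizer of $Z_\tau$, so it acts as $c'=c^{\pm1}$. By Lemma \ref{lem_rigid}(ii) and a comparison of determinants,
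\begin{equation}\label{eq_total}
T=q^{-1}c'\quad\text{on }K(\sG).
\end{equation}

\begin{proposition}\label{prop_cover}
The assignment $\ell_i\mapsto T_{S_i}$ defines a surjection $\rho\colon\pi_1(\Mr)\to B$. Let $\hM\to\Mr$ be the associated covering. Then $\sigma_0\colon\hM\to\bQ_0$ is a principal $\C$-bundle, and the kernel of the action of $B$ on $\bQ_0$ is generated by $\tw k$.
\end{proposition}

\begin{proof}
A null-homotopic word in the $\ell_i$ has exponent sum zero, since that sum is the winding number of $\Delta$. Its image is some $\tw j$ by Lemma \ref{lem_rigid}(ii), and has determinant $1$, so $j=0$. Thus $\rho$ is well defined.

The loop $(\ell_1\cdots\ell_\mu)^k$ is homotopic to an orbit of the circle in $\C^*$. By \eqref{eq_total}, its image is $\tw{-k}$. With Lemma \ref{lem_rigid}(ii), this identifies the kernel. By Theorem \ref{thm_rota}(i), the space $\mathbb L\times_{\mathbb E}\bQ_0$ is a connected covering of $\Mr$ with deck group $B$ modulo this kernel. So $\rho$ is onto, and $\hM$ is obtained from this space by unwinding the $\C^*$-orbits.
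\end{proof}

\begin{proposition}\label{prop_basis}
After shifting weights, the classes $\alpha_i=[S_i]$ lie in $K\subset K(\sG)$. They form a basis, with $\chi(\alpha_i,\alpha_j)=0$ for $i>j$. Moreover $c'=c$.
\end{proposition}

\begin{proof}
Write $A_i=[S_i]$. The map $1-T$ is invertible over $\Q(q)$ and its image lies in the span of the $A_i$. So they form a basis over $\Q(q)$. In this basis, let $G$ and $\Lambda$ be the Gram matrices of $I_q$ and $\chi$. Let $U$ be the unipotent upper triangular matrix agreeing with $G$ above the diagonal. Multiplying out \eqref{eq_twist} gives $G=U(1-T)$, so
\[ U(1-q^{-1}c')=\Lambda(1-q^{-1}c). \]
The maps $c$ and $c'$ have the same characteristic polynomial. Hence $\det\Lambda=1$, and the $A_i$ form a basis over $\Z[q^{\pm1}]$. Then $(1-q^{-1}c')(1-q^{-1}c)^{-1}$ has no poles in $\C^*$, which forces $c'=c$. So $\Lambda=U$.

Write $A_i=\sum_j\alpha_{ij}q^j$. The constant term of $\chi(A_i,A_i)=1$ is $\sum_j\chi(\alpha_{ij},\alpha_{ij})$. So one coefficient is a root and the others are radical. After a weight shift, $A_i=\alpha_i'+r_i(q)$ with $0\neq\alpha_i'\in K'$ and $r_i\in\rad_\Q[q^{\pm1}]$. The matrix $\chi(r_i,r_j)$ is skew-Hermitian, and is constant on and below the diagonal. So it is constant. Its kernel is the space of linear relations among the $r_i$. It follows that the automorphism $\Psi$ of $K(\sG)$ sending $A_i(1)$ to $A_i$ preserves the radical and is the identity on $K'$.

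Changing the paths $p_i$ changes the $A_i$ by mutations, which have constant coefficients. So $\Psi$ is independent of the paths. It is then independent of $L$, as the generic lines form a connected family. Since $\Gamma$ permutes the lines and their families $\sigma_0$, it commutes with $\Psi$. Hence $\Psi$ is a scalar on the radical, necessarily of the form $q^j$. The radical component of $[S]$ is $-a/n$, where $n\geq2$ is the order of its orbifold point. Since $\Psi[S]$ is integral, $j=0$.
\end{proof}

\subsection{The period map}
For $\kappa\geq0$, define a central charge of type $\kappa$ by
\begin{equation}\label{eq_period}
Z_\kappa(\lambda)(\alpha_i)=\int_{u_i}^\lambda(\lambda-x)^\kappa\,df_i(x),\qquad f_i(x)=Z_0(x)(\alpha_i).
\end{equation}
We integrate along $p_i$, use the principal branch for large positive $\lambda$, and continue analytically. For $\kappa=0$ we recover $Z_0$. The function $Z_\kappa$ is homogeneous of weight $k\kappa$. From now on $\kappa$ ranges over a fixed bounded interval, and $q=e^{2\pi i\kappa}$ in formulas for central charges.

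\begin{lemma}\label{lem_period}
Continuation along $\ell_i$ takes $Z_\kappa$ to $Z_\kappa\circ T_{S_i}^{-1}$. Put $z=\lambda-u_i$. On bounded sectors near $z=0$, uniformly in $\kappa$,
\[ Z_\kappa(\alpha_i)=z^{\kappa+1/2}e_\kappa(z),\qquad\|\partial_zZ_\kappa\|=O(|z|^{-1/2}), \]
where $e_\kappa$ is a holomorphic unit depending continuously on $\kappa$.
\end{lemma}

\begin{proof}
The first claim is the classical monodromy of an Euler transform (compare \cite{DR}). The $i$-th integral is multiplied by $-q$. For $j\neq i$, the path $p_j$ is dragged around $u_i$. This adds two opposite copies of $p_i$, on which the branches of $f_j$ differ by $I(\alpha_i,\alpha_j)f_i$. On these copies, $(\lambda-x)^\kappa$ is the principal branch if $j<i$, and $q$ times that branch if $j>i$. By Proposition \ref{prop_basis}, in every case the $j$-th integral changes by $-qI_q(\alpha_i,\alpha_j)Z_\kappa(\alpha_i)$. This is the action of $T_{S_i}^{-1}$.

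By Theorem \ref{thm_loo}, $Z_0$ is holomorphic in $z^{1/2}$, and $f_i$ is $z^{1/2}$ times a unit in $z$. Termwise integration gives the formula for $Z_\kappa(\alpha_i)$. For the last claim, split each integral at a point $x_1$ at a fixed small distance from $u_i$, on the ray through $\lambda$. The part before $x_1$ is holomorphic at $z=0$. The derivative of the remaining part is
\[ (\lambda-x_1)^\kappa f_j'(x_1)+\int_{x_1}^\lambda(\lambda-x)^\kappa f_j''(x)\,dx=O(|z|^{-1/2}).\qedhere \]
\end{proof}

Let $\mathcal F\subset\HH$ be the union of a compact set and the standard fundamental domain of $\mathrm{SL}_2(\Z)$. The next estimate is uniform up to the cusp.

\begin{lemma}\label{lem_infinity}
The function $Z_\kappa$ is independent of the paths $p_i$. In the situation of Lemma \ref{lem_schottky}, for $\tau\in\mathcal F$, $|\lambda|\geq3$ and $v\in K$,
\[ |\lambda^{-\kappa}Z_\kappa(\lambda)(v)-Z_\tau(v)|\leq C|\lambda|^{-1/k}\big(\|v\|+|Z_\tau(v)|\big), \]
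with $C$ independent of $L$ and $\tau$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\lambda>0$. Let the $p_i$ run inside the disc $D=\{|x|\leq2\}$ to the point $2$, and then along the real axis. For $H$ holomorphic near $D$, define a linear form by $\mathcal I_H(\alpha_i)=\int_{u_i}^2H\,df_i$.

Write $Z_0=Z'+\tau Z''$ with $Z',Z''$ real. Put $\xi=\chi(v,-)$ and $\Xi=\xi(a)Z'+\xi(b)Z''$. Both $\Xi-\xi$ and $dZ_0$ vanish on $\rad$, so we can pair them using the form $(\ ,\ )$ dual to $I$. The two-form
\[ \beta=(dZ'\wedge dZ'')=\frac{i}{2\im\tau}(dZ_0\wedge d\overline{Z_0}) \]
is single-valued and nonnegative. We claim that
\begin{equation}\label{eq_stokes}
\mathcal I_H(v)=\int_{\partial D}H\,(\Xi-\xi,dZ_0)+kZ_\tau(v)\int_DH\beta.
\end{equation}

Apply Stokes' theorem to $H\,(\Xi-\xi,dZ_0)$ on $D$ cut along the $p_i$. Its differential is $(\tau\xi(a)-\xi(b))H\beta=-kZ_\tau(v)H\beta$. On the two sides of $p_i$, the branches of $Z_0$ are $Z_0\circ s_{\alpha_{i-1}}\cdots s_{\alpha_1}$ and $Z_0\circ s_{\alpha_i}\cdots s_{\alpha_1}$. By invariance of the pairing, the loop $\ell_i$ contributes $\xi(\gamma_i)\mathcal I_H(\alpha_i)$, where $\gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$. Finally,
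\[ \alpha_i=\gamma_i+\sum_{j<i}I(\alpha_j,\alpha_i)\gamma_j=\sum_j\chi(\alpha_j,\alpha_i)\gamma_j, \]
so $\sum_j\xi(\gamma_j)\alpha_j=v$. This proves \eqref{eq_stokes}, whose right side does not involve the paths.

By Lemma \ref{lem_schottky}, the boundary term is $O(\|v\|\sup_D|H|)$. Taking $H=1$ and $v=a$ shows that $\int_D\beta=O(1)$. Now take $H=(1-x/\lambda)^\kappa-1$, which is $O(|x|/\lambda)$ on $D\cup[2,\lambda]$. Then
\[ \lambda^{-\kappa}Z_\kappa(\lambda)(v)-Z_0(\lambda)(v)=\mathcal I_H(v)+\int_2^\lambda H\,dZ_0(v), \]
and the estimate follows from \eqref{eq_stokes} and Lemma \ref{lem_schottky}.
\end{proof}

\section{Stability conditions on $\sD_N$}\label{sec_main}

\subsection{Lifting the period map}
Let $L$ be generic, with $|u_i|\leq1$ and $\tau\in\mathcal F$. Classes $v$ of stable sheaves satisfy $\|v\|\leq C|Z_\tau(v)|$, uniformly in $\tau$. By Lemma \ref{lem_infinity} and the deformation theorem, there is an $r_\infty$, independent of $L$, with the following property. For $|\lambda|\geq r_\infty$, the charge $Z_\kappa(\lambda)$ lifts to a condition $\sigma_\kappa(\lambda)$ close to $\sigma_{\kappa,\tau}$ rescaled by $\lambda^\kappa$. Write $m_\kappa$ for its mass. The mass of $\sigma_{\kappa,\tau}$ is independent of $\kappa$ and at least $1/C$ on nonzero objects, so
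\begin{equation}\label{eq_boundary}
m_\kappa\asymp m_0\geq1/C\qquad(|\lambda|=r_\infty).
\end{equation}

Let $\widehat L\subset\hM$ be the inverse image of $L$; it is connected. For each $u_i$, choose a lift to $\widehat L$ of a small punctured disc about $u_i$ on which the vanishing object is $S$. As before, $z=\lambda-u_i$. Estimates near $u_i$ refer to the sector $|\arg z|\leq2\pi$ of this lift.

\begin{proposition}\label{prop_line}
For every $\kappa\geq0$, the family $\sigma_\kappa$ extends to a $B$-equivariant holomorphic lift $\widehat L\to\sQ_\kappa$ of $Z_\kappa$. Near each $u_i$,
\begin{equation}\label{eq_puncture}
m_\kappa\asymp\nu'+|z|^{\kappa+1/2}\nu.
\end{equation}
Moreover, with $C$ independent of $L$ and $\tau\in\mathcal F$,
\begin{equation}\label{eq_compare}
C^{-1}|\Delta|^\kappa\,m_0\leq m_\kappa\leq C\,m_0\qquad(|\lambda|\leq r_\infty).
\end{equation}
\end{proposition}

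\begin{proof}
\emph{Step 0: the case $\kappa=0$.} Near $u_i$, a stable object $A$ which is not a shift of $S$ has class in $(R\cup\rad)\setminus\{\pm[S]\}$. Hence $\|[A]\|\leq C|Z_0(A)|$. Move inwards along a ray from a small radius $r$, and denote values at radius $r$ by a superscript. By Lemmas \ref{lem_period} and \ref{lem_basic}(iii), the slicing moves by less than $1/8$. So
\[ \nu(A)\leq Cm^r(A)\leq C|Z^r(A)|\leq C\|[A]\|\leq Cm_0(A). \]
Together with $m_0(S)\asymp|z|^{1/2}$, this gives the lower bound in \eqref{eq_puncture}. An object which is stable at radius $r$ has mass at most $2|Z_0|$ along the ray. So the other simple modules have bounded mass, which gives the upper bound.

We now assume that the lift exists for $\kappa$ and satisfies \eqref{eq_puncture}. We prove \eqref{eq_compare}, and construct such a lift for $\kappa+\delta$ whenever $\delta\leq\delta_0$. The number $\delta_0>0$ will be independent of $\kappa$ in our bounded interval, so finitely many steps suffice.

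\emph{Step 1: a priori bounds.} The functions
\[ \log\sup\frac{m_\kappa}{m_0},\qquad\log\sup\frac{m_0}{m_\kappa}+\kappa\log|\Delta| \]
are $B$-invariant, so they descend to $L\cap\Mr$. They are subharmonic by Lemma \ref{lem_max}, and bounded above near the $u_i$ by \eqref{eq_puncture}. The maximum principle and \eqref{eq_boundary} give \eqref{eq_compare}.

Since $\nu'$ is $T_S$-invariant, the same argument applies to $\log\sup\nu'/m_\kappa$ on a fixed disc $|z|\leq r_0<1$. Its boundary values are controlled by \eqref{eq_compare}. With Step 0, we obtain
\begin{equation}\label{eq_apriori}
\nu'+|z|^{\kappa+1/2}\nu\leq C_1m_\kappa,\qquad m_\kappa(S)\leq C_1|z|^{1/2}\qquad(|z|\leq r_0),
\end{equation}
where $C_1$ does not depend on $\kappa$.

\emph{Step 2: away from the punctures.} Fix a small $r>0$, to be chosen in Step 3. Remove from $\{|\lambda|\leq r_\infty\}$ the discs of radius $r$ about the $u_i$, and cut along the $p_i$. By \eqref{eq_compare}, the conditions $\sigma_\kappa$ on this compact region are tame with a constant independent of $\kappa$. For $\delta\leq\delta_0(r)$, apply Proposition \ref{prop_deform}, and then use Lemma \ref{lem_basic}(i) to adjust the central charge to $Z_{\kappa+\delta}$. Masses change by a factor of at most $2$.

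By Proposition \ref{prop_deform}(ii), the values on the two sides of a cut are close after applying the monodromy. They have the same central charge, so they agree. On $|\lambda|=r_\infty$ the new family agrees with the one already defined. To see this, apply Proposition \ref{prop_deform}(i) along the short segment from the rescaled $\sigma_{\kappa,\tau}$ to $\sigma_\kappa(\lambda)$. We have now defined an equivariant lift $\sigma_{\kappa'}$, where $\kappa'=\kappa+\delta$, outside the discs of radius $r$.

\emph{Step 3: into the punctures.} In this step the constants do not depend on $r$. For $r\leq|z|\leq r_0$, the bounds \eqref{eq_apriori} hold for $\kappa'$ with constant $2C_1$. By Lemma \ref{lem_period},
\[ |\partial_zZ_{\kappa'}(A)|\leq C|z|^{-1}\big(\nu'(A)+|z|^{\kappa'+1/2}\nu(A)\big)\leq C|z|^{-1}m_{\kappa'}(A). \]
So at radius $r$ the slicing is within $C\log(1/r)$ of that of $\sigma_{\kappa',\tau}$. For small $r$ we also have $m^r(S)<1/2C_1$. Then all stable factors of $S$ have $\nu'=0$, so $S$ is stable at radius $r$.

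Continue the lift inwards along a ray, as long as it exists and its slicing stays within $1/8$ of the one at radius $r$. Let $A$ be stable at such a point, and not a shift of $S$. Lemmas \ref{lem_heavy} and \ref{lem_period} give
\[ \nu(A)\leq C\log(1/r)\,\nu'(A),\qquad|Z_{\kappa'}(A)-Z^r(A)|\leq Cr^{1/2}\nu(A). \]
Also $\nu'(A)\leq2C_1m^r(A)\leq3C_1|Z^r(A)|$. For small $r$ it follows that
\[ \nu'(A)\leq4C_1|Z_{\kappa'}(A)|,\qquad\nu(A)\leq C\log(1/r)\,|Z_{\kappa'}(A)|. \]
Thus the phase of $A$ moves with speed at most $C\log(1/r)|z|^{-1/2}$. The phase of $S$ moves with bounded speed. In total, the slicing moves by at most $Cr^{1/2}\log(1/r)$, which is less than $1/16$ for small $r$.

The same inequalities give the lower bound in \eqref{eq_puncture}, and the upper bound follows as in Step 0. By Lemma \ref{lem_basic}(i), the lift continues along the whole ray. Uniqueness of lifts makes it continuous and equivariant.
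\end{proof}

\begin{proposition}\label{prop_etale}
For $\kappa>0$, these families form a $B$-equivariant local biholomorphism $\Phi\colon\hM\to\sQ_\kappa$. It descends to a local biholomorphism $\overline\Phi\colon\bQ_0\to\bQ_\kappa$, which commutes with $B$ and $\Gamma$ and sends $\sigma_{0,\tau}$ to $\sigma_{\kappa,\tau}$.
\end{proposition}

\begin{proof}
By homogeneity and uniqueness of lifts, we get a holomorphic map on the inverse image of the generic lines. By \eqref{eq_compare}, it is uniformly tame near every point of $\hM$. So $Z_\kappa$ extends to $\hM$ by Riemann's extension theorem, and the lift extends by Lemma \ref{lem_basic}(i). By homogeneity it descends to $\overline\Phi$. Formula \eqref{eq_period} commutes with $\Gamma$ up to a scalar. So $\overline\Phi$ commutes with each element of $\Gamma$ near the points $\sigma_{0,\tau}$, and hence everywhere.

Let $\mathcal J$ be the Jacobian of $Z_\kappa$ with respect to $(\tau,t,\lambda)$. By Lemma \ref{lem_period}, the function $\mathcal J/\Delta^{\kappa-1/2}$ is single-valued on $\Mr$. It is bounded near general points of the discriminant, as one sees by expanding along the row of $\alpha_i$ in the coordinates $(\tau,t,z)$. So it is holomorphic on $M$. Its weight is $k\mu\kappa-\sum n_i-k\mu(\kappa-\frac12)=0$, so it depends only on $\tau$. It remains to show that $\mathcal J\neq0$ at $t=0$.

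There $Z_\kappa=\lambda^\kappa Z_\tau$, by Lemma \ref{lem_infinity} and homogeneity. So the derivatives in $\tau$ and $\lambda$ span the functionals vanishing on $K'$. For the other derivatives, collapse a circle onto the loops $\ell_i$ to get
\[ Z_\kappa(\lambda)\big((c^{-1}-1)v\big)=\int_{|x|=\lambda}(\lambda-x)^\kappa\,dZ_0(x)(v). \]
At $t=0$, the derivative $\partial_{t_j}Z_0$ is proportional to $x^{-s}$, where $s=n_j/k\in(0,1)$. Evaluating the beta integral, we find that on $K'$
\[ \partial_{t_j}Z_\kappa=\lambda^\kappa\Big(\kappa\int_0^1(1-x)^{\kappa-1}x^{-s}\,dx\Big)\partial_{t_j}Z_0. \]
The factor is nonzero, and the $\partial_{t_j}Z_0$ are independent on $K'$ by Theorem \ref{thm_loo}.
\end{proof}

\subsection{Properness}
Fix $\kappa>0$. In this subsection, classes are taken in $K=K(\sG)/(q-1)$. For $\sigma\in\sQ_\kappa$, let $h(\sigma)$ be the infimum of the numbers $r$ such that the classes of objects of mass at most $r$ span $K_\R$. This is a positive continuous function, invariant under $B$ and $\Gamma$. We represent points of $\bQ_\kappa$ by conditions with $h=1$. For $x\in\bQ_0$, put
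\[ \sys(x)=\min\{|Z_x(\beta)|\mid0\neq\beta\in\rad\}. \]

\begin{lemma}\label{lem_global}
There is a constant $C_0$ such that $m_{\overline\Phi(x)}\leq C_0\,m_x/\sys(x)$ for all $x\in\bQ_0$.
\end{lemma}

\begin{proof}
Using $\Gamma$, assume that $\tau$ lies in the standard fundamental domain, so $\sys(x)=1$. By continuity, assume that $x$ lies on a generic line. Translate the coordinate and rescale so that $x$ is at $\lambda=0$ and $\max|u_i|=1$. By \eqref{eq_compare}, it suffices to bound $h(\sigma_\kappa(0))$ from below.

Apply Lemma \ref{lem_max} to the function equal to $1$ on all nonzero objects. By \eqref{eq_puncture}, \eqref{eq_boundary} and the maximum principle,
\[ m_\kappa(E)\geq C^{-1}|\Delta|^{\kappa+1/2}\qquad(E\neq0,\ |\lambda|\leq r_\infty). \]
Choose a circle about $0$, of radius less than $1$, at distance at least $1/2\mu$ from every $u_i$. On it, all masses are bounded below. It encloses fewer than $\mu$ of the $u_i$, so their vanishing classes span a proper subspace $V\subset K_\R$, invariant under the monodromy of the enclosed disc.

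Let $n(E)=1$ if $[E]\notin V$, and $n(E)=0$ otherwise. This is subadditive, and $n/m_\kappa$ is bounded near the enclosed punctures by \eqref{eq_puncture}. By Lemma \ref{lem_max} again, objects with $[E]\notin V$ have mass at least $1/C$ at $\lambda=0$. So $h(\sigma_\kappa(0))\geq1/C$.
\end{proof}

For $\sigma\in\bQ_\kappa$ and $\beta\in K$, put
\[ \|\beta\|_\sigma=\inf\{m_\sigma(E)/n\mid n\geq1,\ [E]=n\beta\}. \]
This is continuous in $\sigma$, and $\|\beta\|_\sigma\asymp\|\beta\|$ on compact sets. Apply Lemma \ref{lem_global} to $U_nE$, where $E\in\sD_2$ is semistable of class $\beta$. By Theorem \ref{thm_rota}(iii) and \eqref{eq_unwind},
\begin{equation}\label{eq_norm}
\|\beta\|_{\overline\Phi(x)}\leq C_0\,|Z_x(\beta)|/\sys(x)\qquad(\beta\in R\cup\rad).
\end{equation}

\begin{lemma}\label{lem_proper}
The map $(\overline\Phi,\tau)\colon\bQ_0\to\bQ_\kappa\times\HH$ is proper.
\end{lemma}

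\begin{proof}
Suppose that $\overline\Phi(x_n)$ and $\tau(x_n)$ converge. We pass to subsequences freely. By \eqref{eq_norm}, the charges $Z_{x_n}$ stay away from the root hyperplanes. The map $\mathbb E/W\to\HH$ is proper. So by Theorem \ref{thm_rota}(i), $x_n=g_nx_n'$ with $g_n\in B$ and $x'_n\to x'$.

Since $B$ acts by isometries, $g_n\overline\Phi(x')$ converges. Hence $\nu(g_nE)\leq C\nu(E)$ for all $E$ and $n$. The images of the simple modules are indecomposable of bounded size, and are linked by nonzero morphisms. By \eqref{eq_hom}, their weights lie in an interval of bounded length. So we may assume that all $g_n$ act in the same way on $K(\sG)$, up to powers of $q$.

The points $g_n\overline\Phi(x')$ then have the same central charge up to scale. As they converge, they are eventually equal. So for large $m,n$, the element $g_m^{-1}g_n$ acts trivially on $\bQ_\kappa$. By Lemma \ref{lem_rigid}(i), it acts trivially on $\bQ_0$. Thus $x_n$ converges.
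\end{proof}

It remains to keep $\tau$ away from $\partial\HH$. The argument is of the kind used in the extension theorems of Rad\'o and Thullen.

\begin{proposition}\label{prop_proper}
The map $\overline\Phi$ is proper, and hence is a finite covering.
\end{proposition}

\begin{proof}
Put $\zeta=(\tau-i)/(\tau+i)$. Suppose that $\overline\Phi(x_n)\to\sigma$ and that $\zeta(x_n)$ tends to a point of the unit circle. By \eqref{eq_norm}, the classes realizing $\sys(x_n)$ are bounded. Along a subsequence they equal one primitive class $\beta$, and $\|\beta\|_\sigma\leq C_0$. The $\tau$ for which $\beta$ is shortest lie in a horodisc at the cusp of $\beta$, so $\zeta(x_n)$ tends to this cusp. In particular, over a relatively compact open set $\Omega\subset\bQ_\kappa$, only finitely many boundary points $\zeta_1,\dots,\zeta_p$ can occur as limits.

If $\overline\Phi$ is not proper, then such a sequence exists by Lemma \ref{lem_proper}. Using $\Gamma$, we may assume that $\beta=a$, whose cusp is $\zeta=1$. Define
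\[ v(\sigma')=\sup_{\overline\Phi(x)=\sigma'}\log\Big|\frac{1+\zeta(x)}2\Big|\in[-\infty,0]. \]
Over $\Omega$, define $v_\epsilon$ in the same way, adding $\epsilon\sum_j\log|(\zeta(x)-\zeta_j)/2|$ inside the supremum. By Lemma \ref{lem_proper}, $v_\epsilon$ is upper semicontinuous, and the supremum is attained when it is finite. A local inverse of $\overline\Phi$ through a maximizing point gives the sub-mean inequality. So $v_\epsilon$ is plurisubharmonic, allowing the constant $-\infty$.

Since $v=\sup_{\epsilon>0}v_\epsilon$, the upper semicontinuous regularization $v^*$ is plurisubharmonic on $\bQ_\kappa$. It attains its maximum $0$ at $\sigma$, so it vanishes identically. Hence every $\sigma'\in\bQ_\kappa$ is a limit of points $\overline\Phi(x_n)$ with $\zeta(x_n)\to1$. By the first paragraph, $\|a\|_{\sigma'}\leq C_0$. Taking $\sigma'=\gamma\sigma$ gives $\|\gamma^{-1}a\|_\sigma\leq C_0$ for all $\gamma\in\Gamma$. This is impossible, since $\Gamma a$ is infinite.
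\end{proof}

\subsection{Proof of the main results}

\begin{thm}\label{thm_real}
For every real $\kappa>0$, the maps $\Phi\colon\hM\to\sQ_\kappa$ and $\overline\Phi\colon\bQ_0\to\bQ_\kappa$ are biholomorphic.
\end{thm}

\begin{proof}
The map $\Phi$ is a morphism of principal $\C$-bundles, up to the nonzero factor $k\kappa$ in the action. So it suffices to show that the finite covering $\overline\Phi$ has degree one.

Let $x\colon\HH\to\bQ_0$ be a lift of the curve $\tau\mapsto\sigma_{\kappa,\tau}$. The group $\Gamma$ permutes the finitely many lifts. It acts on $K'$ through a finite group, since $I$ is definite there. So a subgroup $\Gamma'$ of finite index commutes with $x$ and acts trivially on $K'$.

The holomorphic self-map $\tau\mapsto Z_{x(\tau)}(b)$ of $\HH$ commutes with $\Gamma'$. By the Schwarz--Pick lemma, it maps the axis of each hyperbolic element isometrically to itself. So it is a M\"obius transformation centralizing a lattice, that is, the identity.

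It follows that the components of $Z_{x(\tau)}|_{K'}$ transform like modular forms of weight $-1$. For each root $\alpha$, the function $Z_{x(\tau)}(\alpha)$ omits $\Z$. The hyperbolic density of $\C\setminus\Z$ at $u$ is at least $1/(C(1+|u|))$. By Schwarz--Pick again, these functions grow at most polynomially in $|\tau|+1/\im\tau$. So the modular forms are holomorphic at the cusps. They have negative weight, so they vanish. Thus $Z_{x(\tau)}=Z_\tau$.

By Theorem \ref{thm_rota}(i), $x(\tau)=g\sigma_{0,\tau}$ for some $g\in B$. Applying $\overline\Phi$ shows that $g$ fixes $\sigma_{\kappa,\tau}$ modulo $\C$. By Lemma \ref{lem_rigid}(i), $x(\tau)=\sigma_{0,\tau}$. So there is only one lift.
\end{proof}

\begin{thm}\label{thm_main}
For every $N\geq3$, there is a holomorphic Galois covering $\Stab^\dagger(\sD_N)\to\Mr$ with deck group $\Br(\sD_N)$, and the central charge is $Z_{(N-2)/2}$.
\end{thm}

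\begin{proof}
Let $\kappa=(N-2)/2$. Proposition \ref{prop_reduce} and Theorem \ref{thm_real} identify $\Stab^\dagger(\sD_N)$ with $\hM$, and its central charge with $Z_\kappa$.

Let $T$ be a twist along a member of $\Pi$. It preserves $\sQ_\kappa$, so some $\sigma\in\Stab^\dagger(\sD_N)$ pulls back to $T^{-1}\sigma_{\kappa,\tau}$. Then $T\sigma$ pulls back to $\sigma_{\kappa,\tau}$, and so equals $\sigma_\tau$, as at the end of the proof of Proposition \ref{prop_reduce}. Hence $T$ preserves $\Stab^\dagger(\sD_N)$, and the identification commutes with the twists. Since $B$ acts freely on $\hM$ with quotient $\Mr$, we get $\Br(\sD_N)\simeq B$.
\end{proof}

\begin{corollary}\label{cor_main}
For every $N\geq3$, there is a biholomorphism $\Stab^\dagger(\sD_N)/\C\simeq\Stab_n^\dagger(\sD_2)$ commuting with the twists. The group $\Br(\sD_N)\simeq B$ is a central extension of $\Br(\sD_2)$ by the infinite cyclic group generated by $[k(N-2)]$.
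\end{corollary}

\begin{proof}
The biholomorphism is $\overline\Phi^{-1}$. The kernel of $B\to\Br(\sD_2)$ is generated by $\tw k$, by Proposition \ref{prop_cover}, and $\tw k$ acts on $\sD_N$ as $[k(N-2)]$.
\end{proof}

\begin{thebibliography}{CFQZ}

\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[Bri09]{Bri09} T. Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009).

\bibitem[BQS]{BQS} T. Bridgeland, Y. Qiu, T. Sutherland, \emph{Stability conditions and the $A_2$ quiver}, arXiv:1406.2566.

\bibitem[BS]{BS} T. Bridgeland, I. Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015).

\bibitem[CFQZ]{CFQZ} J. Chen, L. Fan, Y. Qiu, Y. Zheng, \emph{Topological models for categories associated with the weighted projective lines of type $(2,2,2,2)$}, arXiv:2608.00163.

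\bibitem[DR]{DR} M. Dettweiler, S. Reiter, \emph{Middle convolution of Fuchsian systems and the construction of rigid differential systems}, J. Algebra 318 (2007).

\bibitem[Dub]{Dub} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2, 212 (2004).

\bibitem[FLL]{FLL} Y.-W. Fan, T.-J. Lee, C. Li, \emph{Contractibility of stability spaces of K3 categories I: A convexity criterion}, arXiv:2612.42107.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987).

\bibitem[HLR]{HLR} D. Halpern-Leistner, A.-A. Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[Ike17]{Ike17} A. Ikeda, \emph{Stability conditions on $\mathrm{CY}_N$ categories associated to $A_n$-quivers and period maps}, Math. Ann. 367 (2017).

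\bibitem[Ike21]{Ike21} A. Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).

\bibitem[IQ1]{IQ1} A. Ikeda, Y. Qiu, \emph{$q$-Stability conditions on Calabi--Yau-$\mathbb X$ categories}, arXiv:1807.00469.

\bibitem[IQ2]{IQ2} A. Ikeda, Y. Qiu, \emph{$q$-Stability conditions via $q$-quadratic differentials for Calabi--Yau-$\mathbb X$ categories}, arXiv:1812.00010.

\bibitem[Kel]{Kel} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).

\bibitem[LM93]{LM93} H. Lenzing, H. Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14 (1993).

\bibitem[LM00]{LM00} H. Lenzing, H. Meltzer, \emph{The automorphism group of the derived category for a weighted projective line}, Comm. Algebra 28 (2000).

\bibitem[Loo76]{Loo76} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. 38 (1976).

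\bibitem[Loo80]{Loo80} E. Looijenga, \emph{Invariant theory for generalized root systems}, Invent. Math. 61 (1980).

\bibitem[MMS]{MMS} E. Macr\`i, S. Mehrotra, P. Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009).

\bibitem[Ota]{Ota} T. Otani, \emph{Twist automorphism for a generalized root system of affine ADE type}, arXiv:2411.03092.

\bibitem[Rot]{Rot} F. Rota, \emph{The stability manifold of local orbifold elliptic quotients}, arXiv:1906.03733.

\bibitem[Sai]{Sai} K. Saito, \emph{Extended affine root systems II (flat invariants)}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[STW]{STW} Y. Shiraishi, A. Takahashi, K. Wada, \emph{On Weyl groups and Artin groups associated to orbifold projective lines}, arXiv:1401.4631.

\bibitem[Wan]{Wan} C.-H. Wang, \emph{Stability conditions and braid group actions on affine $A_n$ quivers}, arXiv:1902.05315.

\end{thebibliography}

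\end{document}
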